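\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\inj}{\operatorname{inj}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{Defi}{Definition}

\title{Comparing notions of convergence for sparse graphs:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes and Gamarnik showed that large deviations (LD) convergence of bounded degree graphs implies right-, left- and partition-convergence, and they determined all implications among these four notions. We give a short, self-contained proof of their theorem, including the formulas for the limits in terms of the rate function. The main new step concerns the passage from right- to left-convergence, which previously rested on a cluster expansion or on cumulant bounds, followed by a linear independence argument. We observe that the number of embeddings of a connected graph is a single Taylor coefficient of an explicit log-partition function, which a short induction keeps under control.
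\end{abstract}

\section{Introduction}

A sequence of bounded degree graphs $G_n$ can converge in several inequivalent senses. One may count homomorphisms from a fixed graph into $G_n$, which leads to left-convergence, or equivalently to the local convergence of Benjamini and Schramm \cite{BS}. One may count weighted homomorphisms out of $G_n$, which leads to right-convergence \cite{BCKL}. Or one may record the statistics that colorings of $G_n$ can achieve, which leads to partition-convergence and colored-neighborhood-convergence \cite{BR,HLS}.

Borgs, Chayes and Gamarnik \cite{BCG} added LD-convergence, which asks that the node and edge statistics of a random coloring satisfy a large deviations principle. Their main theorem says that LD-convergence implies right-, left- and partition-convergence, and that the only implication among the last three is the one from right to left. We reprove all of this.

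The hardest link is the one from right- to left-convergence. In \cite{BCG} it is quoted from Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL}, who use the Mayer expansion. The shortest earlier proof that we know is that of L.~M.~Lov\'asz \cite{LML}. He obtains convergence of the derivatives of the free energy from a cumulant bound of F\'eray, M\'eliot and Nikeghbali \cite{FMN}. These derivatives are linear combinations of subgraph counts, and he then shows that the resulting linear system has full rank.

We keep the idea of passing to Taylor coefficients, but choose the target graph so that there is no system to solve. To count copies of a connected graph $F$, we use $F$ itself as the target, add one neutral color, and put a variable on each node and each edge of $F$. In the logarithm of the partition function, the product of all the variables has coefficient exactly $\inj(F,G)$, the number of injective homomorphisms from $F$ to $G$. The neutral color also makes the analytic estimate easy, since it yields a zero-free polydisc by a one-paragraph induction. It is classical that the logarithm retains only connected terms, and the induction is of the kind used by Shearer and Dobrushin (see \cite{SS}). The new point is the choice of target. Zero-free regions have also been used in the opposite direction, to get free energy limits from left-convergence; see Regts \cite{Regts}.

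The other links become short once the large deviations principle is restated in terms of exponential moments, by the standard lemmas of Varadhan and Bryc. In particular, the equivalence of the two definitions of LD-convergence no longer requires assembling a rate function from dyadic approximations. The counterexamples follow the ideas in \cite{BCKL,BCG}, but one elementary random graph replaces the results on expanders and on cuts in random regular graphs that are quoted there. We use only textbook facts: basic properties of weak convergence, Tietze's theorem, Hoeffding's inequality, Montel's theorem and the identity theorem.

Section~\ref{sec:not} fixes notation and proves the lemmas of Varadhan and Bryc in the form we need. Section~\ref{sec:LD} treats the two definitions of LD-convergence, and Section~\ref{sec:other} recalls the other notions. The main theorem is stated and proved in Section~\ref{sec:rel}; the new argument is in Section~\ref{sec:left}. Section~\ref{sec:disc} contains closing comments.

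\section{Notation and definitions}\label{sec:not}

Throughout, $G_n=(V_n,E_n)$ are finite simple graphs with degrees at most a fixed integer $D\ge1$, and $N=|V_n|\to\infty$. For a single graph $G=(V,E)$ we also write $N=|V|$.

We write $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$. A \emph{soft-core graph} $H$ on $[k]=\{1,\dots,k\}$ consists of node weights $\alpha_i>0$ and symmetric edge weights $A_{ij}>0$, and
\[
\hom(G,H)=\sum_{\tau:V\to[k]}\ \prod_{v\in V}\alpha_{\tau(v)}\prod_{uv\in E}A_{\tau(u)\tau(v)}.
\]
The \emph{quotient} $G/\tau=(x,X)$ of a coloring $\tau:V\to[k]$ is given by
\[
x_i=\frac{|\tau^{-1}(i)|}{N},\qquad
X_{ij}=\frac{|\{(u,v):u\sim v,\ \tau(u)=i,\ \tau(v)=j\}|}{N}.
\]
It lies in the cube $\C_k=[0,D]^{(k+1)\times k}$, on which we use the maximum norm.

Random elements $Y_n$ of a compact metric space $S$ satisfy the \emph{large deviations principle} (LDP) with rate function $I:S\to[0,\infty]$ if $I$ is lower semicontinuous and, for every Borel set $A$,
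\[
-\inf_{A^\circ}I\le\liminf_n\frac{\log\pr(Y_n\in A)}N\le\limsup_n\frac{\log\pr(Y_n\in A)}N\le-\inf_{\bar A}I.
\]
It is enough to check the lower bound on open sets and the upper bound on closed sets. For continuous $\phi:S\to\mathbb R$ put
\[
\Lambda_n(\phi)=\frac1N\log\E\, e^{N\phi(Y_n)}.
\]
The following lemma is standard \cite[Sections 4.3 and 4.4]{DZ}, and compactness makes its proof brief.

\begin{lemma}[Varadhan, Bryc]\label{lem:laplace}
(a) If $Y_n$ satisfies the LDP with rate function $I$, then $\Lambda_n(\phi)\to\sup(\phi-I)$ for every continuous $\phi$.

(b) If $\Lambda_n(\phi)$ converges for every continuous $\phi$, then $Y_n$ satisfies an LDP.
\end{lemma}

\begin{proof}
(a) Let $\epsilon>0$. Restricting the expectation to the open set $\{\phi>\phi(y)-\epsilon\}$ gives $\liminf\Lambda_n(\phi)\ge\phi(y)-\epsilon-I(y)$ for each $y$. Covering $S$ by finitely many closed sets $C_j=\{j\epsilon\le\phi\le(j+1)\epsilon\}$ gives
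\[
\limsup\Lambda_n(\phi)\le\max_j\Bigl((j+1)\epsilon-\inf_{C_j}I\Bigr)\le\sup(\phi-I)+\epsilon.
\]

(b) Let $\Lambda=\lim\Lambda_n$ and $I=\sup_\phi(\phi-\Lambda(\phi))$. This function is lower semicontinuous and nonnegative. If $C$ is closed and $c<\inf_CI$, then finitely many of the open sets $\{\phi-\Lambda(\phi)>c\}$ cover $C$. By Markov's inequality each has probability at most $e^{-N(c-o(1))}$, which proves the upper bound. If $U$ is open, $y\in U$ and $t>0$, take a continuous $\phi\le0$ with $\phi(y)=0$ and $\phi=-t$ outside $U$. Then
\[
-I(y)\le\Lambda(\phi)\le\max\Bigl\{\liminf_n N^{-1}\log\pr(Y_n\in U),\,-t\Bigr\},
\]
and $t\to\infty$ proves the lower bound.
\end{proof}

\section{LD-convergence}\label{sec:LD}

Let $\M$ be the space of pairs $(\rho,\mu)$ of Borel measures on $[0,1]$ and $[0,1]^2$, each of mass at most $D$. It is compact in the weak topology. We metrize it by the larger of the two Prokhorov distances, with the maximum norm on $[0,1]^2$. Give the nodes of $G_n$ independent uniform labels $\sigma(v)\in[0,1]$, and put
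\[
Y_n=\Bigl(\frac1N\sum_{v}\delta_{\sigma(v)},\ \frac1N\sum_{(u,v):\,u\sim v}\delta_{(\sigma(u),\sigma(v))}\Bigr)\in\M,
\qquad Y_n^k=G_n/\lceil k\sigma\rceil\in\C_k.
\]
Thus $Y_n^k$ is the quotient of a uniformly random $k$-coloring.

\begin{Defi}[\cite{BCG}]
The sequence $G_n$ is \emph{LD-convergent} if $Y_n$ satisfies an LDP in $\M$. It is \emph{$k$-LD-convergent} if $Y_n^k$ satisfies an LDP in $\C_k$. The rate functions are denoted by $I$ and $I_k$.
\end{Defi}

Let $\Delta_i=(\frac{i-1}k,\frac ik)$, and define $Q_k:\M\to\C_k$ by $x_i=\rho(\Delta_i)$ and $X_{ij}=\mu(\Delta_i\times\Delta_j)$. This map is Borel, and $Y_n^k=Q_k(Y_n)$ almost surely.

\begin{theorem}[{\cite{BCG}}]\label{thm:equiv}
LD-convergence is equivalent to $k$-LD-convergence for all $k$. When it holds,
\begin{equation}\label{eq:Ik}
I_k(y)=\inf\{I(w):Q_k(w)=y\}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $G_n$ is $k$-LD-convergent for all $k$. Let $\phi:\M\to\mathbb R$ be continuous, with modulus of continuity $\omega$. Let $R_k(x,X)$ be the pair of measures with mass $x_i$ at $i/k$ and mass $X_{ij}$ at $(i/k,j/k)$. The function $\phi\circ R_k$ is continuous on the closed set $R_k^{-1}(\M)$, and we extend it to a continuous $\psi$ on $\C_k$. Passing from $Y_n$ to $R_k(Y_n^k)$ moves every atom by at most $1/k$, so $|\phi(Y_n)-\psi(Y_n^k)|\le\omega(1/k)$. Hence $\Lambda_n(\phi)$ stays within $\omega(1/k)$ of $N^{-1}\log\E e^{N\psi(Y_n^k)}$, which converges by Lemma~\ref{lem:laplace}(a). As $k$ is arbitrary, $\Lambda_n(\phi)$ converges, and Lemma~\ref{lem:laplace}(b) gives LD-convergence.

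Now suppose that $G_n$ is LD-convergent. We claim that \emph{$Q_k$ is continuous at every $w$ with $I(w)<\infty$}; the estimate behind this is as in \cite{BCG}. For $B\subset[0,1]$ let
\[
h_B(\rho,\mu)=\rho(B)+\mu(B\times[0,1])+\mu([0,1]\times B).
\]
Let $\Gamma=\{0,\frac1k,\dots,1\}$. By the portmanteau theorem, $Q_k$ is continuous at $w$ if $h_\Gamma(w)=0$. Suppose instead that $h_\Gamma(w)>(2D+1)c$ for some $c>0$. Take an open set $B\supset\Gamma$ in $[0,1]$ of Lebesgue measure $\epsilon<1$. Then $\{h_B>(2D+1)c\}$ is an open neighborhood of $w$. For $Y_n$ to lie in it, at least $cN$ labels must fall in $B$, and this has probability at most $2^N\epsilon^{cN}$. So $-I(w)\le\log2+c\log\epsilon$ for all $\epsilon\in(0,1)$, and $I(w)=\infty$. This proves the claim.

The usual contraction argument now applies. Define $I_k$ by \eqref{eq:Ik}. The set $\{I_k\le t\}=\bigcap_{s>t}Q_k(\{I\le s\})$ is an intersection of compact sets, so $I_k$ is lower semicontinuous. Let $A\subset\C_k$ be Borel, let $A'=Q_k^{-1}(A)$, and let $I(w)<\infty$. By the claim, $Q_k(w)\in A^\circ$ implies $w\in (A')^\circ$, and $w\in\overline{A'}$ implies $Q_k(w)\in\bar A$. The LDP bounds for $Y_n\in A'$ therefore give those for $Y_n^k\in A$.
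\end{proof}

\section{The other notions of convergence}\label{sec:other}

Let $\Sigma_n(k)\subset\C_k$ be the set of quotients of all $k$-colorings of $G_n$.

\begin{Defi}
The sequence $G_n$ is
\begin{itemize}
\item \emph{left-convergent} if $N^{-1}\hom(F,G_n)$ converges for every connected simple graph $F$;
\item \emph{right-convergent} if $N^{-1}\log\hom(G_n,H)$ converges for every soft-core graph $H$;
\item \emph{partition-convergent} if $\Sigma_n(k)$ converges in the Hausdorff metric for every $k$;
\item \emph{colored-neighborhood-convergent} if, for all $k$ and $r$, the following set converges in the Hausdorff metric: the set of laws of the colored rooted $r$-ball around a uniformly random node, as the coloring ranges over all maps $V_n\to[k]$.
\end{itemize}
\end{Defi}

\section{Relations between the notions of convergence}\label{sec:rel}

The following theorem lists all the relations established in \cite{BCG}.

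\begin{theorem}[{\cite{BCG}}]\label{thm:main}
For sequences of bounded degree graphs:
\begin{enumerate}
\item[(i)] LD-convergence implies right-, left- and partition-convergence, and right-convergence implies left-convergence.
\item[(ii)] Colored-neighborhood-convergence implies left- and partition-convergence.
\item[(iii)] Apart from the implication from right to left, none of left-, right- and partition-convergence implies any other of the five notions.
\end{enumerate}
\end{theorem}

Part (ii) is immediate. Indeed, $N^{-1}\hom(F,G_n)$ is a linear function of the law of the ball of radius $|V(F)|$, the quotient is a linear function of the law of the colored $1$-ball, and linear maps preserve Hausdorff convergence. Given (i) and (ii), part (iii) reduces to three statements: left does not imply right, right does not imply partition, and partition does not imply left. We give these three examples first and then prove (i).

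\subsection{A left-convergent sequence need not be right-convergent}

The first two examples use the same graphs, which come from Erd\H os's deletion method \cite{Erdos}.

\begin{lemma}\label{lem:random}
For every $g\ge2$ there is a graph $B_g$ with $N\ge g$ nodes, at least $45N$ edges, degrees at most $10^4$ and no cycle of length at most $g$, in which the number of edges leaving any set of $pN$ nodes is within $10N$ of $100p(1-p)N$.
\end{lemma}

\begin{proof}
Take $N$ large and draw $50N$ edges, choosing all endpoints independently and uniformly. The number of edges leaving a given set of $pN$ nodes is binomial with mean $100p(1-p)N$. By Hoeffding's inequality it deviates by more than $5N$ with probability at most $2e^{-N}$. So with probability at least $1-2(2/e)^N$, no set deviates that much.

Delete every edge that meets at least $10^4$ other edges or lies on a cycle of length at most $g$, counting loops and double edges as cycles. An edge meets at most $200$ others on average, so the first rule deletes at most $N$ edges on average. The expected number of $j$-cycles is at most $N^j(50N)^j(2/N^2)^j=100^j$, so the second rule deletes $O(1)$ edges on average. By Markov's inequality, with probability at least $1/2$ at most $5N$ edges are deleted. Some outcome therefore satisfies both estimates.
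\end{proof}

By a diagonal argument, we pass to a subsequence along which $N^{-1}\hom(F,B_g)$ and $N^{-1}\log\hom(B_g,H)$ converge for all connected $F$ and all soft-core $H$ with rational weights. The second quantity is Lipschitz in the logarithms of the weights, uniformly in $g$. Thus we may assume that $B_g$ is both left- and right-convergent.

\begin{ex}
The sequence that alternates between $B_g$ and its bipartite double cover $B_g\times K_2$ is left-convergent and not right-convergent.
\end{ex}

\begin{proof}
Let $F$ be connected, with at most $g$ nodes. Then
\[
\hom(F,B_g\times K_2)=\hom(F,B_g)\hom(F,K_2)=2\hom(F,B_g),
\]
because the image of $F$ in $B_g$ is a tree, so that $\hom(F,B_g)=0$ unless $F$ is bipartite. This gives left-convergence. As in \cite{BCKL,BCG}, the obstruction to right-convergence is the maximum cut. Take $H$ with $\alpha_1=\alpha_2=A_{11}=A_{22}=1$ and $A_{12}=e$. Every cut of $B_g$ has at most $35N$ edges, while the double cover has a cut with at least $90N$ edges. Hence
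\[
\frac{\log\hom(B_g,H)}N\le35+\log2<45\le\frac{\log\hom(B_g\times K_2,H)}{2N}.\qedhere
\]
\end{proof}

\subsection{A right-convergent sequence need not be partition-convergent}

The doubling construction is from \cite{BCG}. Any right-convergent sequence of expanders would serve in place of $B_g$.

\begin{ex}
The sequence that alternates between $B_g$ and two disjoint copies of $B_g$ is right-convergent and not partition-convergent.
\end{ex}

\begin{proof}
Doubling a graph doubles both $N$ and $\log\hom(\cdot,H)$, so the sequence is right-convergent. The doubled graph has a quotient with $x_1=1/2$ and $X_{12}=0$. Every $2$-coloring of $B_g$ with $|x_1-1/2|\le1/4$ has $X_{12}\ge100\cdot\frac3{16}-10>8$. So the two sets of quotients are at Hausdorff distance at least $1/4$.
\end{proof}

\subsection{A partition-convergent sequence need not be left-convergent}

This example appears in \cite{BCG}, where its key ideas are attributed to L.~Lov\'asz.

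\begin{ex}
Let $G_n$ consist of $n$ disjoint cycles, all of length $4$ for even $n$ and all of length $6$ for odd $n$. This sequence is partition-convergent and not left-convergent.
\end{ex}

\begin{proof}
The value of $N^{-1}\hom(C_4,G_n)$ alternates between $8$ and $6$. For $i,j\in[k]$, let $y^{ij}$ be the quotient of an even cycle colored alternately $i$ and $j$; it does not depend on the length. Let $P$ be the convex hull of these points. Any quotient $(x,X)$ of a $2$-regular graph equals $\sum_{i,j}\frac12X_{ij}\,y^{ij}$, so $\Sigma_n(k)\subset P$. Conversely, given $\sum p_{ij}y^{ij}\in P$, use the pattern $(i,j)$ on $n_{ij}$ cycles, where $\sum n_{ij}=n$ and $|n_{ij}-np_{ij}|\le1$. The resulting quotient is within $2k^2/n$ of the given point. Hence $\Sigma_n(k)\to P$.
\end{proof}

\subsection{An LD-convergent sequence is right-convergent}

For a soft-core graph $H$ on $[k]$, define the energy
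\[
\mathcal E_H(x,X)=-\sum_ix_i\log\alpha_i-\frac12\sum_{i,j}X_{ij}\log A_{ij}.
\]

\begin{theorem}[\cite{BCG}]\label{thm:right}
If $G_n$ is LD-convergent, then
\[
-\lim_n\frac{\log\hom(G_n,H)}N=\inf_{\C_k}\,(\mathcal E_H+I_k)-\log k=\inf_{\M}\,(\mathcal E_H\circ Q_k+I)-\log k.
\]
\end{theorem}

\begin{proof}
We have $\hom(G_n,H)=k^N\,\E\, e^{-N\mathcal E_H(Y_n^k)}$. Apply Theorem~\ref{thm:equiv} and Lemma~\ref{lem:laplace}(a).
\end{proof}

\subsection{An LD-convergent sequence is partition-convergent}

As in \cite{BCG}, the point is that every coloring has probability $k^{-N}$.

\begin{theorem}[\cite{BCG}]\label{thm:partition}
If $G_n$ is LD-convergent, then $\Sigma_n(k)$ converges to $\{I_k<\infty\}$ for every $k$.
\end{theorem}

\begin{proof}
The set $K=\{I_k\le\log k\}$ is compact, and it is nonempty because $\min I_k=0$. Fix $\epsilon>0$. On the compact set $C=\{y:\operatorname{dist}(y,K)\ge\epsilon\}$, lower semicontinuity gives $\inf_CI_k>\log k$. So for large $n$ we have $\pr(Y_n^k\in C)<k^{-N}$, which forces $\Sigma_n(k)\cap C=\emptyset$. The LDP lower bound then gives $I_k=\infty$ on the interior of $C$. As $\epsilon$ is arbitrary, $K=\{I_k<\infty\}$.

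Next, cover $K$ by finitely many open $\epsilon$-balls centered in $K$. By the LDP lower bound, for large $n$ each of them has positive probability and therefore meets $\Sigma_n(k)$. So the Hausdorff distance between $\Sigma_n(k)$ and $K$ is eventually at most $2\epsilon$.
\end{proof}

\subsection{A right-convergent sequence is left-convergent}\label{sec:left}

Fix a connected graph $F$ on $[m]$. Introduce a variable $z_i$ for each node $i$ of $F$ and a variable $b_{ij}=b_{ji}$ for each edge $ij$ of $F$. Add a neutral color $0$ with $z_0=1$, and set $b_{ij}=0$ for all remaining pairs $i,j\in\{0,\dots,m\}$. For a graph $G=(V,E)$ with degrees at most $D$, consider the polynomial
\[
Z_G=\sum_{\tau:V\to\{0,\dots,m\}}\ \prod_{v\in V}z_{\tau(v)}\prod_{uv\in E}\bigl(1+b_{\tau(u)\tau(v)}\bigr).
\]
Its constant term is $1$. When all the variables are positive, $Z_G=\hom(G,H)$ for a soft-core graph $H$ on $m+1$ nodes.

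\begin{lemma}\label{lem:coef}
The coefficient of $T=\prod_{i\in[m]}z_i\prod_{ij\in E(F)}b_{ij}$ in the power series $\log Z_G$ is $\inj(F,G)$.
\end{lemma}

\begin{proof}
Expand the products in $Z_G$. A coloring contributes to $T$ exactly when it gives each color $i\in[m]$ to a single node $v_i$, and $v_i\sim v_j$ for all $ij\in E(F)$. It then contributes once. So the coefficient of $T$ in $Z_G$ is $\inj(F,G)$.

Each monomial of $Z_G-1$ contains some $z_i$, and if it contains $b_{ij}$ then it contains both $z_i$ and $z_j$. Writing $T$ as a product of $s\ge2$ such monomials would therefore split the nodes of $F$ into $s$ nonempty classes with no edges between them. Since $F$ is connected, only the term $s=1$ of $\log Z_G=\sum_{s\ge1}(-1)^{s-1}(Z_G-1)^s/s$ contains $T$.
\end{proof}

Let $\delta=1/(2m6^D)$, and let $\Omega$ be the complex polydisc on which $|z_i|<\delta$ for $i\in[m]$ and $|b_{ij}|<1$ for $ij\in E(F)$.

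\begin{lemma}\label{lem:zero}
The function $\log Z_G$ extends holomorphically from the origin to $\Omega$, and $|\log Z_G|\le N\log2$ there.
\end{lemma}

\begin{proof}
For a partial coloring $\pi$ whose set of uncolored nodes is $U$, let
\[
Z(\pi)=\sum_{\tau\text{ extends }\pi}\ \prod_{v\in U}z_{\tau(v)}\prod_{\substack{uv\in E\\ \{u,v\}\cap U\ne\emptyset}}\bigl(1+b_{\tau(u)\tau(v)}\bigr).
\]
This equals $Z_G$ if $U=V$, and $1$ if $U=\emptyset$. For $v\in U$, let $\pi_i$ extend $\pi$ by giving $v$ the color $i$. We show by induction on $|U|$ that, on $\Omega$, we have $Z(\pi)\ne0$ and
\begin{equation}\label{eq:ratio}
\Bigl|\frac{Z(\pi)}{Z(\pi_0)}-1\Bigr|\le\frac12\qquad\text{for every }v\in U.
\end{equation}
The case $U=\emptyset$ is clear. Otherwise, summing over the color of $v$ gives
\[
Z(\pi)=Z(\pi_0)+\sum_{i=1}^mz_i\theta_iZ(\pi_i),\qquad
\theta_i=\prod_{u\sim v,\ u\notin U}(1+b_{i\,\pi(u)}),\qquad|\theta_i|\le2^D.
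\]
Starting from $\pi_i$, give the color $0$ to the uncolored neighbors of $v$, one at a time. We end at a value $Z_*$ that does not depend on $i$, because $v$ no longer has an uncolored neighbor. By induction, $Z_*\neq0$ and
\[
(1/2)^D\le|Z(\pi_i)/Z_*|\le(3/2)^D\qquad(0\le i\le m).
\]
Hence $|Z(\pi_i)/Z(\pi_0)|\le3^D$, and the left side of \eqref{eq:ratio} is at most $m\delta\,2^D3^D=1/2$. In particular $Z(\pi)\ne0$, which completes the induction.

Giving all nodes the color $0$, one at a time, now writes $Z_G$ as a product of $N$ holomorphic factors, each within $1/2$ of $1$ and equal to $1$ at the origin. The sum of their principal logarithms is the required extension, and each term has modulus at most $\log2$.
\end{proof}

\begin{theorem}[\cite{BCKL}; see also \cite{LML}]\label{thm:left}
Every right-convergent sequence is left-convergent.
\end{theorem}

\begin{proof}
Fix a connected $F$. By Lemma~\ref{lem:zero}, the functions $f_n=N^{-1}\log Z_{G_n}$ are holomorphic and uniformly bounded on $\Omega$. They are real at the real points of $\Omega$, and by right-convergence they converge on the real box where all the variables are positive. By Montel's theorem, every subsequence has a further subsequence that converges locally uniformly on $\Omega$. Any two limits agree on the box, and hence on $\Omega$. So $f_n$ converges locally uniformly, and its Taylor coefficients at the origin converge. By Lemma~\ref{lem:coef}, one of these coefficients is $N^{-1}\inj(F,G_n)$.

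Finally, $\hom(F,G)=\sum_P\inj(F/P,G)$, where $P$ runs over the partitions of $V(F)$ into independent sets and $F/P$ is the simple graph obtained by merging each class. Every $F/P$ is connected, so $N^{-1}\hom(F,G_n)$ converges.
\end{proof}

Theorems~\ref{thm:right}, \ref{thm:partition} and \ref{thm:left} give part (i), and the proof of Theorem~\ref{thm:main} is complete.

\section{Discussion}\label{sec:disc}

\subsection{Which target graphs are needed}

The proof of Theorem~\ref{thm:left} recovers the densities of connected graphs on $m$ nodes from targets on $m+1$ nodes, and any nonempty open real box in $\Omega$ would do. It therefore also gives the refinement in \cite{LML} that targets with all weights near $1$ suffice. To see this, replace the color $0$ by $L>2/\delta$ neutral colors of weight $1$, and give color $i$ a weight $t_i$ near $1$. The partition function becomes $L^NZ_G(t/L,b)$, and as $t$ varies near $1$ and $b$ near $0$, the point $(t/L,b)$ fills such a box.

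\subsection{Remaining questions}

Theorem~\ref{thm:main} decides every ordered pair of the five notions except the three left open in \cite{BCG}. These are whether LD-convergence implies colored-neighborhood-convergence, and whether the latter implies right- or LD-convergence. We do not address them here. Szegedy \cite{Szegedy} has recently shown that colored stars already determine colored-neighborhood-convergence, which reduces the first question to statistics of radius one.

\end{document}
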